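\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\Sbep{\widehat{\mathbb E}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\pr{\mathsf P}
\def\ep{\mathsf E}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Central limit theorems for martingale like sequences under nonlinear expectations in a random environment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
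\end{center}

\begin{abstract}
The Lindeberg central limit theorems for martingale like sequences under sub-linear expectations assume that the sums of the conditional variances converge in capacity. This can fail as soon as the uncertainty about the next step depends on the present position. We prove a quenched functional central limit theorem for sequences on $\Z^d$ whose conditional expectations are attached to the sites in an i.i.d.\ and genuinely $d$-dimensional way. Neither convexity nor ellipticity is assumed, the dimension is arbitrary, and the steps may be unbounded under a Lindeberg condition. Equivalently, the corresponding degenerate Isaacs difference equations homogenize. This extends the invariance principle of Berger and Deuschel from linear equations to two-player games. The proof uses no regularity theory. It rests on an absolute continuity theorem for the environment seen from an arbitrary martingale and on a zero-one law for an obstacle problem.
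\end{abstract}

\section{Introduction and notations.}

A sub-linear expectation describes a random quantity whose law is only known to lie in a given set. In the central limit theorem of Peng (2008) for such quantities, the limit is described by a fully nonlinear heat equation $\partial_tu=G(D^2u)$. Versions for convex expectations and for dominated nonlinear expectations are given by Blessing and Kupper (2022) and Li and Hu (2025). Zhang (2016, 2019) passed from independent variables to martingale like sequences, with the aim of treating stochastic difference equations. His theorems require that the sums of the conditional variances converge in capacity to a constant. When the set of possible laws depends on the position, this hypothesis breaks down: the choice of laws affects which positions are visited, and hence which variances are summed (see Example \ref{ex:var}). The function $G$ then has to be produced by an averaging theorem.

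The standard model for this question is a martingale in a random environment. Under linear expectations, the quenched invariance principle is due to Papanicolaou and Varadhan (1982) and Lawler (1982) for uniformly elliptic environments, and to Guo and Zeitouni (2012) for elliptic i.i.d.\ ones. Berger and Deuschel (2014) removed ellipticity for nearest neighbour walks, assuming only that the i.i.d.\ environment is genuinely $d$-dimensional. For later linear results see Berger, Cohen, Deuschel and Guo (2018), Chen, Chen, Kumagai and Wang (2020), and Huang and Ma (2026). Fully nonlinear equations were homogenized by Caffarelli, Souganidis and Wang (2005) and Lin (2015) under uniform ellipticity. Armstrong and Smart (2014) allowed a random ellipticity constant $\lambda>0$ with $\bE\lambda^{-d}<\infty$. They also showed that this moment cannot be lowered in their setting, even under a finite range of dependence. All these nonlinear results need ellipticity at every point, because they rely on estimates of Krylov--Safonov type.

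In this paper we prove the theorem of Berger and Deuschel for nonlinear expectations, in every dimension, without convexity and without ellipticity. Their proof shows, by opening a path, that there is only one closed communicating class. That argument is not available in a game, since either player may decline to use the new path. One has to exclude the possibility that each player keeps the sequence forever in a favourable set of their own. We do so by observing that, among finitely many ways of filling a box, a single one is best for the maximizer from all starting points at once. The other ingredient concerns classical martingales: however a martingale is steered, the environment which it sees in the long run is absolutely continuous with respect to the i.i.d.\ law.

The main results are stated in Sections \ref{sec:clt} and \ref{sec:hom} and proved in the last section. Section \ref{sec:occ} contains the occupation time inequalities and the absolute continuity theorem, and Section \ref{sec:01} the zero-one law. We now fix the notations.

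Let $\mathscr H$ be the space of real functions on $\Z^d$ of at most quadratic growth, and let $Z$ be the identity map of $\Z^d$. We fix a nonempty convex set $\cP$ of probability measures on $\Z^d$, closed under pointwise convergence, and the sub-linear expectation $\Sbep[\varphi]=\sup_{p\in\cP}p(\varphi)$. We assume throughout that
\begin{equation}\label{eq:P}
\Sbep[\theta\cdot Z]=0\;\;\forall\theta\in\R^d,\qquad
\lim_{c\to\infty}\Sbep\big[(|Z|^2-c)^+\big]=0,\qquad
\kappa:=\inf_{p\in\cP}p(Z\ne0)>0 .
\end{equation}
The second condition is the Lindeberg condition. The third only forbids standing still; each $p$ may be supported on a line. It follows that $\sigma^2:=\Sbep[|Z|^2]<\infty$, that $\cP$ is compact, and that $p\mapsto p(\varphi)$ is continuous for $\varphi\in\mathscr H$.

\begin{definition}
A \emph{rule} is a map $F:\mathscr H\to\R$ such that
\begin{equation}\label{eq:dom}
F[\varphi]-F[\psi]\le\Sbep[\varphi-\psi],\qquad \varphi,\psi\in\mathscr H.
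\end{equation}
Its conjugate is the rule $F^\dagger[\varphi]=-F[-\varphi]$. A rule with $F[0]=0$ is called a \emph{nonlinear expectation} dominated by $\Sbep$.
\end{definition}

Every Isaacs operator $F[\varphi]=\inf_b\sup_a\{p_{ab}(\varphi)+f_{ab}\}$, with $p_{ab}\in\cP$ and bounded $f_{ab}$, is a rule. Let $\mathfrak F_M$ be the set of rules with $|F[0]|\le M$, with the topology of pointwise convergence. The variance of $F$ in the direction $\theta$ is
$$g_\theta(F)=\limsup_{t\to\infty}t^{-1}F\big[t(\theta\cdot Z)^2\big].$$
For positively homogeneous $F$ this is just $F[(\theta\cdot Z)^2]$.

\begin{definition}
An \emph{i.i.d.\ environment} is a family $\omega=(\omega_x)_{x\in\Z^d}$ of independent and identically distributed random elements of some $\mathfrak F_M$. Its law is denoted by $\bP$. It is \emph{genuinely $d$-dimensional} if
\begin{equation}\label{eq:GD}
\bP\big(g_\theta(\omega_0)>0\big)>0\quad\text{for every }\theta\ne0,
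\end{equation}
or if (\ref{eq:GD}) holds for the conjugate environment $\omega^\dagger=(\omega_x^\dagger)$.
\end{definition}

Write $(\tau_x\omega)_y=\omega_{x+y}$, $B_r=\{x\in\Z^d:|x|\le r\}$, and $q_A(z)=\frac12Az\cdot z$ for a symmetric matrix $A$. Put
$$Tu(x)=T_\omega u(x)=\omega_x[u(x+Z)],\qquad u\in\mathscr H .$$
For a function $f(x_0,\ldots,x_n)$ of at most quadratic growth, let $f_n=f$ and
$$f_k(x_0,\ldots,x_k)=\omega_{x_k}\big[f_{k+1}(x_0,\ldots,x_k,x_k+Z)\big],\qquad
\mathbb E^\omega_x[f(X_0,\ldots,X_n)]=f_0(x).$$
In particular $\mathbb E_x^\omega[u(X_n)]=T^nu(x)$. If $\omega_y[0]=0$ for all $y$, then $\mathbb E_x^\omega$ is a nonlinear expectation on the path space, and $f_k(X_0,\ldots,X_k)$ is the conditional expectation at time $k$. Both $\theta\cdot X_k$ and $-\theta\cdot X_k$ are martingales under it.

An \emph{admissible walk} is a classical process $(X_i)$ on $\Z^d$, with $X_0$ deterministic, such that the conditional law $p_i$ of $X_{i+1}-X_i$ given $X_0,\ldots,X_i$ belongs to $\cP$. Its probability and expectation are written $\pr$ and $\ep$. Walks are always chosen after the environment is fixed, and may depend on it in any way. The next two lemmas are proved in the appendices.

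\begin{lemma}\label{lem:rule}
\begin{description}
\item[\rm(1)] A rule is monotone and satisfies $F[\varphi+a+\theta\cdot Z]=F[\varphi]+a$. If $\varphi_j\to\varphi$ pointwise and boundedly, then $F[\varphi_j]\to F[\varphi]$ uniformly in $F$.
\item[\rm(2)] $\mathfrak F_M$ is compact and metrizable. If $f$ is a continuous function of $\omega$, so is $\omega_0[f(\tau_Z\omega)]$.
\item[\rm(3)] For every $\omega,x$ and $f,f'$ as above, there is an admissible walk from $x$ with
$\mathbb E_x^\omega[f]-\mathbb E_x^\omega[f']\le\ep[(f-f')(X_0,\ldots,X_n)]$.
\end{description}
\end{lemma}

Let $W_n\in C_{[0,1]}=C([0,1];\R^d)$ be the polygonal path with $W_n(k/n)=X_k/\sqrt n$.

\begin{lemma}\label{lem:tight}
Let $\xi_n=n^{-1/2}\max_{i\le n}|X_i-X_0|$. Then $\ep\xi_n^2\le4\sigma^2$, and the variables $\xi_n^2$ are uniformly integrable over all $n$ and all admissible walks. The laws of $W_n$, over all $n$ and all admissible walks from $0$, are tight.
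\end{lemma}

Finally we recall the limit process (cf.\ Chapter 3 of Peng (2019)). Let $G$ be a function of symmetric matrices with
\begin{equation}\label{eq:G}
G(A)-G(A')\le\Sbep[q_{A-A'}(Z)].
\end{equation}
Such a $G$ is monotone and Lipschitz continuous. For $\varphi\in C_b(\R^d)$, let $\mathcal S_t\varphi=u(t,\cdot)$, where $u$ is the unique viscosity solution, bounded on bounded time intervals, of
\begin{equation}\label{eq:PDE}
\partial_tu=G(D^2u),\qquad u(0,\cdot)=\varphi .
\end{equation}
Suppose $G(0)=0$. For $0=t_0<\cdots<t_m\le1$ and a bounded continuous $\varphi_m$, put $x_0=0$ and
\begin{equation}\label{eq:fdd}
\varphi_{l-1}(x_1,\ldots,x_{l-1})=\mathcal S_{t_l-t_{l-1}}[\varphi_l(x_1,\ldots,x_{l-1},\cdot)](x_{l-1}),\qquad
\widetilde{\mathbb E}[\varphi_m(W_{t_1},\ldots,W_{t_m})]=\varphi_0 .
\end{equation}
For $\Phi\in C_b(C_{[0,1]})$ one sets $\widetilde{\mathbb E}[\Phi(W)]=\lim_m\widetilde{\mathbb E}[\Phi(\Pi_mW)]$, where $\Pi_m$ is the polygonal interpolation at the times $l/m$. We call $W$ a $G$-Brownian motion. For the $G$ which occur below, the existence of $u$ and of this limit also follows from our proofs.

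\section{Central limit theorem in a random environment.}\label{sec:clt}

The following is the quenched functional central limit theorem.

\begin{theorem}\label{th:clt}
Let $d\ge1$, and let $\omega$ be a genuinely $d$-dimensional i.i.d.\ environment of nonlinear expectations. There is a non-random function $G$, satisfying (\ref{eq:G}) and $G(0)=0$, such that for $\bP$-almost every $\omega$,
\begin{equation}\label{eq:defG}
G(A)=\lim_{n\to\infty}\frac1n\mathbb E_0^\omega[q_A(X_n)]\quad\text{for all }A,
\end{equation}
and
\begin{equation}\label{eq:clt}
\lim_{n\to\infty}\frac1n\mathbb E_0^\omega\big[n\Phi(W_n)\big]=\widetilde{\mathbb E}[\Phi(W)]\quad\text{for all }\Phi\in C_b(C_{[0,1]}),
\end{equation}
where $W$ is a $G$-Brownian motion. Moreover, $G(\theta\otimes\theta)>0$ whenever $\bP(\omega_0[\frac12(\theta\cdot Z)^2]>0)>0$.
\end{theorem}

\begin{remark}\rm
If the $\omega_x$ are positively homogeneous, the factors $n$ cancel and (\ref{eq:clt}) reads $\mathbb E_0^\omega[\Phi(W_n)]\to\widetilde{\mathbb E}[\Phi(W)]$. By (\ref{eq:defG}), $G$ inherits homogeneity, sub-linearity or linearity from the $\omega_x$. For linear nearest neighbour rules, (\ref{eq:GD}) is the hypothesis of Berger and Deuschel (2014), and we recover their invariance principle with its non-degenerate covariance.
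\end{remark}

The first example is neither convex nor elliptic.

\begin{example}\rm
Give each site, independently, a random nonempty set $I_x\subset\{1,\ldots,d\}$ and a random owner, Max or Min. The owner of the current site chooses $i\in I_x$, and a fair coin chooses the step $\pm e_i$. Thus $\omega_x[\varphi]$ is the maximum or the minimum of $\frac12(\varphi(e_i)+\varphi(-e_i))$ over $i\in I_x$. Theorem \ref{th:clt} applies in every dimension, as soon as each axis is available to Max with positive probability.
\end{example}

The second shows that the conditional variances need not average in capacity.

\begin{example}\label{ex:var}\rm
Let $d=1$, let $b_x$ be i.i.d.\ and uniform on $\{\frac12,1\}$, and let
$$\omega_x[\varphi]=\max_{b_x/2\le s\le b_x}\Big\{\varphi(0)+\frac s2\big(\varphi(1)+\varphi(-1)-2\varphi(0)\big)\Big\}.$$
The conditional upper variance at time $k$ is $b_{X_k}$. If $s=s_x$ is chosen as a function of $b_x$, the sequence is a time-changed simple random walk, and $n^{-1}\sum_{k<n}b_{X_k}\to\bE[b_0/s_0]/\bE[1/s_0]$. The limit is $2/3$ for $s_x=b_x$ and $3/4$ for $s_x=\frac12$. So the variance condition in Theorem 3.1 of Zhang (2016) fails, while Theorem \ref{th:clt} applies.
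\end{example}

The third shows that independence cannot be replaced by a finite range of dependence.

\begin{example}\rm
Take a stationary $1$-dependent proper colouring of $\Z$ by $\{1,2,3,4\}$ (Holroyd and Liggett (2016)), and let $\mathcal N$ be the set of its local maxima. The gaps of $\mathcal N$ lie between $2$ and $6$, so $\mathcal N$ and $\mathcal N+1$ are disjoint. From a site of $\mathcal N$, let the walk stay or jump to one of the two adjacent points of $\mathcal N$, with mean $0$ and variance $1$. Do the same on $\mathcal N+1$ with variance $2$, and use simple random walk steps elsewhere. This linear environment is stationary and has a finite range of dependence. The quenched limit is $N(0,1)$ if $0\in\mathcal N$, and $N(0,2)$ if $0\in\mathcal N+1$.
\end{example}

\section{Limit value and homogenization.}\label{sec:hom}

We now allow $\omega_x[0]\neq0$. For Isaacs operators, $T^n0(x)$ is the value of an $n$-stage zero-sum game started at $x$, with random moves and random payoffs. The next theorem is the averaging result behind Theorem \ref{th:clt}.

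\begin{theorem}\label{th:value}
Let $\omega$ be a genuinely $d$-dimensional i.i.d.\ environment. There is a constant $\bar c$ such that, $\bP$-almost surely,
$$\lim_{n\to\infty}\max_{|x|\le n}\Big|\frac1nT^n0(x)-\bar c\Big|=0 .$$
\end{theorem}

For games on $\Z^d$ with deterministic moves and i.i.d.\ payoffs, Garnier and Ziliotto (2021) obtained a limit value under an orientation hypothesis, which prevents any return to a site. Our games cannot be oriented, since their moves have mean zero.

For a function $\varphi$ on $n^{-1/2}\Z^d$, let $\cT_n\varphi(x)=n^{-1}T[n\varphi(\cdot/\sqrt n)](\sqrt nx)$.

\begin{theorem}\label{th:hom}
Let $\omega$ be a genuinely $d$-dimensional i.i.d.\ environment. There is a non-random $G$ satisfying (\ref{eq:G}) such that, for $\bP$-almost every $\omega$, (\ref{eq:defG}) holds and
$$\lim_{n\to\infty}\ \max_{k\le Rn}\ \max_{x\in n^{-1/2}\Z^d,\,|x|\le R}\big|\cT_n^k\varphi(x)-\mathcal S_{k/n}\varphi(x)\big|=0$$
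for all $\varphi\in C_b(\R^d)$ and $R>0$.
\end{theorem}

\begin{remark}\rm
The proofs give no rate of convergence. They also leave open the case in which both $\omega$ and $\omega^\dagger$ violate (\ref{eq:GD}). In a game this means that each player can confine the sequence to a fixed hyperplane from almost every site. Condition (\ref{eq:GD}) is used only in Proposition \ref{prop:holes}.
\end{remark}

\section{Occupation time inequalities and absolute continuity.}\label{sec:occ}

In this section the site variables $\omega_x$ are i.i.d.\ with values in an arbitrary compact metric space $\Sigma$, and $\bP$ is their law on $\Omega=\Sigma^{\Z^d}$. Unless stated otherwise, constants $C$ depend only on $d$ and $\cP$.

\begin{lemma}\label{lem:ball}
For every admissible walk, $y\in\R^d$ and $r\ge1$,
$$\sum_{i<n}\pr(|X_i-y|\le r)\le Cr\sqrt n .$$
\end{lemma}
\begin{pf}
The function $\psi(x)=(r^2+|x-y|^2)^{1/2}$ is convex and $1$-Lipschitz, and $D^2\psi\ge I/(12r)$ where $|x-y|\le2r$. The remainder $\psi(x+z)-\psi(x)-D\psi(x)\cdot z$ is nonnegative and increases along rays. So it is at least $1/(24r)$ if $|x-y|\le r$ and $|z|\ge1$. Hence
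$\frac{\kappa}{24r}\sum_{i<n}\pr(|X_i-y|\le r)\le\ep\psi(X_n)-\psi(X_0)\le\sigma\sqrt n$.
\end{pf}

An event is \emph{$r$-local} if it depends only on the coordinates in $B_r$. For a fixed $\omega$ and a walk, put $O_n(U)=n^{-1}\sum_{i<n}\pr(\tau_{X_i}\omega\in U)$. The next lemma says that no martingale can stay in a sparse random set. We decompose that set into isolated islands of growing sizes, as in G\'acs (1986).

\begin{lemma}\label{lem:sparse}
Let $r\ge4$, and let $U$ be a $2r$-local event with $\bP(U)\le r^{-18d}$. Then, for almost every $\omega$,
$$\limsup_{n\to\infty}\ \sup O_n(U)\le Cr^{-1/3},$$
where the supremum is over all admissible walks with $|X_0|\le n$.
\end{lemma}
\begin{pf}
Let $r_0=r$, $r_{k+1}=r_k^{3/2}\ge2r_k$, $U_0=U$ and
$$U_{k+1}=\{\omega:\ \tau_y\omega,\tau_{y'}\omega\in U_k\text{ for some }y,y'\in B_{r_{k+1}}\text{ with }|y-y'|>4r_k\}.$$
By induction $U_k$ is $2r_k$-local and $\bP(U_k)\le r_k^{-18d}$, since independence gives
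$$\bP(U_{k+1})\le(3r_{k+1})^{2d}r_k^{-36d}=9^dr_{k+1}^{-22d}\le r_{k+1}^{-18d}.$$

Let $t_k=\lceil r_k^{8/3}\rceil$, and suppose $\tau_x\omega\notin U_{k+1}$. Then the sites $y\in x+B_{r_{k+1}}$ with $\tau_y\omega\in U_k$ lie in a ball of radius $4r_k$. By Lemmas \ref{lem:ball} and \ref{lem:tight}, every admissible walk from $x$ satisfies
$$O_{t_k}(U_k)\le Cr_kt_k^{-1/2}+4\sigma^2t_kr_{k+1}^{-2}\le Cr_k^{-1/3}.$$
Apply this conditionally at each time $j<n$ of an arbitrary admissible walk, and average over $j$. This gives
$$O_n(U_k)\le O_n(U_{k+1})+Cr_k^{-1/3}+t_k/n .$$
Let $k(n)$ be the first $k$ with $r_k\ge n^{1/4}$. For $k<k(n)$ we have $t_k/n\le2r_k^{-4/3}$. Summing over these $k$ yields $O_n(U)\le O_n(U_{k(n)})+Cr^{-1/3}$.

The probability that $\tau_x\omega\in U_{k(n)}$ for some $x\in B_{2n}$ is at most $(6n)^dn^{-9d/2}$, which is summable. So almost surely, for all large $n$ and all walks with $|X_0|\le n$,
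$O_n(U_{k(n)})\le\pr(\max_{i\le n}|X_i-X_0|>n)\le4\sigma^2/n$.
\end{pf}

The third inequality is a form of the discrete Alexandrov--Bakelman--Pucci estimate (cf.\ Lawler (1982), Kuo and Trudinger (1990)). The idea of applying such an estimate to several steps at once is from Berger and Deuschel (2014). The convex function in the proof comes from the variational construction of Aurenhammer, Hoffmann and Aronov (1998).

\begin{lemma}\label{lem:abp}
Let $(Y_i)$ be an admissible walk in a subspace $V$ of dimension $k\ge1$, let $J\subset V$ be finite, and let
$$\rho_{i,m}=\min_{\theta\in V,\,|\theta|=1}\ep\big[(\theta\cdot(Y_{i+m}-Y_i))^+\,\big|\,Y_0,\ldots,Y_i\big].$$
Then $\sum_{i<n}\ep[\rho_{i,m}I\{Y_i\in J\}]\le m\sigma|J|^{1/k}\sqrt n$.
\end{lemma}
\begin{pf}
Assume $J\ne\emptyset$. Let $\lambda$ be the Lebesgue measure on $V$, normalized so that the unit ball has mass $1$. Let $D$ be the closed centred ball of radius $|J|^{1/k}$ in $V$, so $\lambda(D)=|J|$. For $h\in\R^J$ put
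$$\phi_h(\xi)=\max_{x\in J}(\xi\cdot x-h_x),\qquad \Psi(h)=\int_D\phi_h\,d\lambda+\sum_{x\in J}h_x .$$
The function $\Psi$ is unchanged when a constant is added to $h$, and $\Psi(h)\ge\sum_xh_x$ when $\min h=0$. So it has a minimizer $h$. Let $D_x$ be the set of $\xi\in D$ at which the maximum in $\phi_h$ is attained at $x$. Ties have measure zero, so $0=\partial\Psi/\partial h_x=1-\lambda(D_x)$. Therefore $D_x$ contains two points $\xi,\xi'$ with $|\xi-\xi'|\ge1$.

The function $\psi(y)=\max_{\xi\in D}(\xi\cdot y-\phi_h(\xi))$ is convex and $|J|^{1/k}$-Lipschitz, and $D_x\subset\partial\psi(x)$. Thus $\psi(x+z)-\psi(x)\ge\xi'\cdot z+((\xi-\xi')\cdot z)^+$ for $x\in J$. Using Jensen's inequality off $J$, we get
$\ep[\rho_{i,m}I\{Y_i\in J\}]\le\ep[\psi(Y_{i+m})-\psi(Y_i)]$.
The sum of the right sides over $i<n$ is $\sum_{i<m}\ep[\psi(Y_{n+i})-\psi(Y_i)]\le m|J|^{1/k}\sigma\sqrt n$.
\end{pf}

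Fix $\omega$. Take $n_j\to\infty$ and admissible walks $(X_i^j)$, with step laws $p_i^j$ and $|X_0^j|\le n_j$. The measures
$$\mu_j=\frac1{n_j}\sum_{i<n_j}\mathrm{Law}\big(\tau_{X_i^j}\omega,\ p_i^j\big)$$
live on the compact space $\Omega\times\cP$. A weak limit point $\mu$ of such a sequence is called a \emph{limit occupation measure} at $\omega$. We write $Q$ for its first marginal and $\pi(\eta)$ for the conditional mean of $p$ given $\eta$. As $\cP$ is compact and convex, $\pi$ can be taken to be a Borel map $\Omega\to\cP$.

Under $\pr_\eta$, let $(Y_i)$ be the admissible walk from $0$ whose step law at $y$ is $\pi(\tau_y\eta)$. Let $\mathcal R(\eta)$ be the set of sites that it visits with positive probability.

For continuous $f$, the function $(\eta,p)\mapsto\sum_zp(z)f(\tau_z\eta)-f(\eta)$ is continuous. Its $\mu_j$-integral telescopes and is $O(1/n_j)$. Hence $Q$ is invariant for the Markov chain $\eta_i=\tau_{Y_i}\eta$. In particular,
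\begin{equation}\label{eq:inv}
Q(U)=1\ \Longrightarrow\ \text{for $Q$-a.e. }\eta,\ \ \tau_y\eta\in U\text{ for all }y\in\mathcal R(\eta).
\end{equation}

\begin{theorem}\label{th:ac}
For $\bP$-almost every $\omega$, every limit occupation measure at $\omega$ satisfies $Q\ll\bP$.
\end{theorem}
\begin{pf}
Let $\mathscr C$ be a countable family of continuous functions $h:\Omega\to[0,1]$, each depending on finitely many coordinates, which is dense in $C(\Omega;[0,1])$. Let $V\ne\{0\}$ be a subspace spanned by lattice points, $k=\dim V$, and $\Lambda_L=V\cap B_L$, so that $|\Lambda_L|$ is of order $L^k$. For $h\in\mathscr C$, a rational $\delta>\bE h$ and an integer $L$, put
$$U_L=\Big\{\eta:\ \sum_{x\in\Lambda_L}h(\tau_x\eta)>2\delta|\Lambda_L|\Big\}.$$
This set is open. For large $L$ it is $2L$-local, and the bounded differences inequality gives $\bP(U_L)\le e^{-cL}$ with $c=c(V,h,\delta)>0$. There are countably many choices of $(V,h,\delta,L)$. So, by Lemma \ref{lem:sparse}, for almost every $\omega$ every limit occupation measure satisfies
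\begin{equation}\label{eq:UL}
\lim_{L\to\infty}Q(U_L)=0\quad\text{for all }V,h,\delta .
\end{equation}

Fix such a measure. Let $V(\eta)$ be the linear span of $\mathcal R(\eta)$, which is nonzero since $\kappa>0$. Along the chain, $V(\eta_{i+1})\subset V(\eta_i)$. When $\eta$ has law $Q$, the dimensions of these spaces form a stationary non-increasing sequence, so $V(\eta_i)$ is almost surely constant. Hence, for each $V$, the restriction $Q_V$ of $Q$ to $\{V(\eta)=V\}$ is invariant.

Let $\rho_m(\eta)=\min\{\ep_\eta(\theta\cdot Y_m)^+:\theta\in V(\eta),\ |\theta|=1\}$. Since $\theta\cdot Y_m$ is a centred martingale, $\rho_m$ is non-decreasing in $m$. It is positive once the sites reachable within $m$ steps span $V(\eta)$. Thus the countably many sets
$$H=H_{V,m}=\{\eta:V(\eta)=V,\ \rho_m(\eta)\ge1/m\}$$
cover $\Omega$. By inner regularity, it is enough to prove $Q(H\cap K)=0$ for each compact $K$ with $\bP(K)=0$.

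For a rational $\delta>0$, choose $h\in\mathscr C$ with $h>1/2$ on $K$ and $\bE h<\delta$. If $\eta\notin U_L$, the set $J=\{x\in\Lambda_L:\tau_x\eta\in K\}$ has at most $4\delta|\Lambda_L|$ points. Let $n=\lceil\epsilon L^2\rceil$. By the invariance of $Q_V$ and Lemmas \ref{lem:tight} and \ref{lem:abp},
\begin{align*}
Q(H\cap K)&=\int\frac1n\sum_{i<n}\pr_\eta(\eta_i\in H\cap K)\,Q_V(d\eta)\\
&\le Q(U_L)+\frac{4\sigma^2n}{L^2}+\frac{m^2\sigma(4\delta|\Lambda_L|)^{1/k}}{\sqrt n}.
\end{align*}
The middle term accounts for the walks that leave $B_L$. Letting $L\to\infty$ and using (\ref{eq:UL}) gives $Q(H\cap K)\le4\sigma^2\epsilon+C_Vm^2\delta^{1/k}\epsilon^{-1/2}$. Now let $\delta\to0$ and then $\epsilon\to0$.
\end{pf}

\section{Safe sets and a zero-one law.}\label{sec:01}

A nonempty set $S\subset\Z^d$ is \emph{balanced} if for every $x\in S$ some $p\in\cP$ has $p(x+Z\in S)=1$. For example, $\mathcal R(\eta)$ is balanced. We first note that a walk which avoids a large ball must move tangentially when it starts next to it.

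\begin{lemma}\label{lem:touch}
Let $S_j$ be balanced sets, and let $x_j$ be a point of $S_j$ nearest to $0$. Suppose $|x_j|\to\infty$ and $\theta_j=x_j/|x_j|\to\theta$. Take $n_j=\lceil|x_j|\rceil$ and admissible walks from $x_j$ which stay in $S_j$. Then every resulting limit occupation measure satisfies $p((\theta\cdot Z)^2)=0$ for $\mu$-almost every $(\eta,p)$.
\end{lemma}
\begin{pf}
Let $\Delta=X_{n_j}^j-x_j$. From $|x_j+\Delta|\ge|x_j|$ we get $(\theta_j\cdot\Delta)^-\le|\Delta|^2/(2|x_j|)$. Since $\ep\Delta=0$, it follows that $\ep|\theta_j\cdot\Delta|\le\sigma^2n_j/|x_j|\le2\sigma^2$. By the uniform integrability in Lemma \ref{lem:tight},
$$\int p\big((\theta_j\cdot Z)^2\big)\,d\mu_j=n_j^{-1}\ep(\theta_j\cdot\Delta)^2\to0 .$$
The integrands converge uniformly to the continuous function $p((\theta\cdot Z)^2)$.
\end{pf}

For nearest neighbour steps, the next proposition is the theorem of Schonmann (1992) that modified bootstrap percolation has critical density zero. Theorem \ref{th:ac} gives a short proof for general steps.

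\begin{proposition}\label{prop:boot}
Let $\zeta_x\in\{0,1\}$ be i.i.d.\ with $\bP(\zeta_0=1)>0$. Almost surely, every balanced set contains a site with $\zeta_x=1$.
\end{proposition}
\begin{pf}
Take $\Sigma=\{0,1\}$. For a subspace $V$, let $N_V$ be the event that $\zeta$ vanishes on some balanced set $S$ with $0\in S\subset V$. It is closed, being the projection of a compact set of triples $(\zeta,S,(p_x)_{x\in\Z^d})$. By translation invariance it suffices to show $\bP(N_{\R^d})=0$.

Suppose not, and take $V$ of least dimension with $\bP(N_V)>0$. Then $V\cap\Z^d\ne\{0\}$. The shifts along $V\cap\Z^d$ are ergodic, so almost surely $\zeta$ vanishes on some balanced subset of $V$. The same holds for the configuration obtained by setting $\zeta=1$ on $B_j$, because its law is absolutely continuous with respect to $\bP$. Hence, almost surely, for every $j$ there is a balanced $S_j\subset V\setminus B_j$ on which $\zeta$ vanishes.

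Fix such a $\zeta$ for which Theorem \ref{th:ac} holds, and apply Lemma \ref{lem:touch} along a subsequence. We obtain a unit vector $\theta\in V$ and a limit occupation measure such that, for $Q$-almost every $\eta$, the coordinate of $\eta$ at the origin is $0$ and $\pi(\eta)$ is supported in $V'=V\cap\theta^\perp$. By (\ref{eq:inv}), $\mathcal R(\eta)\subset V'$ and $\eta$ vanishes on $\mathcal R(\eta)$, $Q$-almost surely. So $Q(N_{V'})=1$, and therefore $\bP(N_{V'})>0$. This contradicts the choice of $V$.
\end{pf}

\begin{corollary}\label{cor:visit}
In the setting of Section \ref{sec:occ}, consider a limit occupation measure with $Q\ll\bP$. If $U$ is an event depending only on the coordinate at the origin and $\bP(U)>0$, then $Q(U)>0$.
\end{corollary}
\begin{pf}
Otherwise, by (\ref{eq:inv}), $\zeta_x=I\{\tau_x\eta\in U\}$ vanishes on the balanced set $\mathcal R(\eta)$ for $Q$-almost every $\eta$. Since $Q\ll\bP$, this contradicts Proposition \ref{prop:boot}.
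\end{pf}

From now on $\omega$ is an i.i.d.\ environment of rules. A nonempty set $S$ is \emph{safe} for $\omega$ if
$$\sup_{s>0}\omega_x\big[sI\{x+Z\notin S\}\big]<\infty\quad\text{for every }x\in S.$$
In a game, the minimizer can keep the sequence inside a safe set.

\begin{lemma}\label{lem:safe}
If $S$ is safe, $x\in S$ and $\theta\in\R^d$, then some $p\in\cP$ satisfies $p(x+Z\in S)=1$ and $p((\theta\cdot Z)^2)\ge g_\theta(\omega_x)$. In particular, $S$ is balanced.
\end{lemma}
\begin{pf}
Let $\chi=I\{x+Z\notin S\}$, $\varphi=(\theta\cdot Z)^2$ and $K=\sup_s\omega_x[s\chi]$. Fix $t>0$. By (\ref{eq:dom}), for each $s>0$ there is $p_s\in\cP$ with
$$\omega_x[t\varphi]-K\le tp_s(\varphi)-sp_s(\chi).$$
A limit point $p$ as $s\to\infty$ has $p(\chi)=0$ and $p(\varphi)\ge(\omega_x[t\varphi]-K)/t$. So the compact set $\{p\in\cP:p(\chi)=0\}$ is nonempty, and the maximum of $p(\varphi)$ over it is at least $g_\theta(\omega_x)$.
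\end{pf}

\begin{proposition}\label{prop:holes}
Under (\ref{eq:GD}), $\ \bP(\text{every safe set meets }B_r)\to1$ as $r\to\infty$.
\end{proposition}
\begin{pf}
The event that some safe set misses $B_r$ is the projection of a Borel set, so it is measurable for the completion of $\bP$. These events decrease in $r$. We show that their intersection is null.

By (\ref{eq:dom}), the function $\gamma_x(\theta)=g_\theta(\omega_x)$ on the unit sphere takes values in $[0,\sigma^2]$ and is $2\sigma^2$-Lipschitz. Let $\Sigma$ be the compact space of all such functions. Fix $\omega$ such that Theorem \ref{th:ac} holds at the i.i.d.\ field $\gamma=(\gamma_x)$, and suppose that for every $j$ some safe set $S_j$ misses $B_j$.

Pass to a subsequence and define $x_j$ and $\theta$ as in Lemma \ref{lem:touch}. Run the walk in $S_j$ with the step laws given by Lemma \ref{lem:safe} for this $\theta$. The condition $p((\theta\cdot Z)^2)\ge\gamma_0(\theta)$ is closed, so it holds almost everywhere for a limit occupation measure. By Lemma \ref{lem:touch}, $Q(\gamma_0(\theta)>0)=0$. This contradicts (\ref{eq:GD}) and Corollary \ref{cor:visit}.
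\end{pf}

As in Caffarelli, Souganidis and Wang (2005), the effective constant will be found from an obstacle problem. Fix $c\in\R$ and let $M'=M+|c|$. For $0<\beta<1$, the map $v\mapsto\beta(Tv-c)^+$ is a monotone contraction of the bounded functions on $\Z^d$. Let $w_\beta=w_\beta(\cdot\,;\omega)$ be its fixed point:
\begin{equation}\label{eq:obst}
w_\beta=\beta(Tw_\beta-c)^+,\qquad 0\le w_\beta\le M'/(1-\beta).
\end{equation}
It increases with $\beta$ and with the rules, and decreases with $c$. Also $w_\beta(x;\omega)=w_\beta(0;\tau_x\omega)$. By Lemma \ref{lem:rule}(2) and the uniform convergence of the iterates, $w_\beta(0;\omega)$ is continuous in $\omega$. Put
$$w=w^c=\lim_{\beta\uparrow1}w_\beta\in[0,\infty],\qquad S(\omega)=\{x:w(x;\omega)<\infty\}.$$
We shall use that
\begin{equation}\label{eq:super}
f\text{ bounded},\ f\le w\quad\Longrightarrow\quad Tf\le w+c .
\end{equation}
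Indeed, $T(f\wedge w_\beta)\le w_\beta/\beta+c$, and $f\wedge w_\beta\to f$ pointwise and boundedly.

The following lemma takes the place of both convexity and regularity. It is based on the existence of stationary optimal strategies in discounted problems (Shapley (1953)). Here the maximizer is allowed to choose the environment itself.

\begin{lemma}\label{lem:pattern}
Let $\omega^1,\ldots,\omega^N$ be fixed environments, and let $B\subset\Z^d$ be finite. For $a\in\{1,\ldots,N\}^B$, define $\omega^a_x=\omega_x^{a(x)}$ for $x\in B$ and $\omega_x^a=\omega_x^1$ for $x\notin B$. Then there is an $a$ such that
$$S(\omega^a)\subset S(\omega^b)\quad\text{for all }b\in\{1,\ldots,N\}^B,$$
and $S(\omega^a)$ is either empty or safe for $\omega^1$.
\end{lemma}
\begin{pf}
Let $\omega_x^*=\max_i\omega_x^i$ on $B$ and $\omega_x^*=\omega_x^1$ off $B$. These are rules. Let $w_\beta^*$ and $w^*$ be the corresponding functions. By monotonicity, $w^*\ge w(\cdot\,;\omega^b)$ for every $b$.

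For $x\in B$, choose an index $a_\beta(x)$ which maximizes $\omega_x^i[w_\beta^*(x+Z)]$. Then $w_\beta^*$ solves (\ref{eq:obst}) in the environment $\omega^{a_\beta}$, so $w_\beta^*=w_\beta(\cdot\,;\omega^{a_\beta})$ by uniqueness. There are finitely many patterns, so one pattern $a$ occurs along a sequence $\beta\uparrow1$. Then $w^*=w(\cdot\,;\omega^a)$, which gives the inclusions.

Finally, let $S=S(\omega^a)$ and $f=sI_{S^c}$, so that $f\le w^*$. By (\ref{eq:super}) for $\omega^*$, we have $T_{\omega^1}f\le T_{\omega^*}f\le w^*+c$. On $S$ the right side is finite and does not depend on $s$.
\end{pf}

\begin{theorem}\label{th:01}
Under (\ref{eq:GD}), $\ \bP(w^c(0)<\infty)\in\{0,1\}$ for every $c$.
\end{theorem}
\begin{pf}
Suppose $\alpha=\bP(0\in S(\omega))\in(0,1)$. By ergodicity, $S(\omega)\ne\emptyset$ almost surely. By Proposition \ref{prop:holes}, choose $r$ such that every safe set meets $B_r$ with probability greater than $3/4$. Then choose $N$ with $|B_r|\alpha^N<1/4$. Let $\omega^1,\ldots,\omega^N$ be independent with law $\bP$. The set $\bigcap_iS(\omega^i)$ meets $B_r$ with probability less than $1/4$.

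Let $\omega^{i,R}$ be equal to $\omega^i$ on $B_R$ and to $\omega^1$ elsewhere. Both $\omega^i$ and $\omega^{i,R}$ have law $\bP$, and they agree on $B_R$. Any event $U$ can be approximated in probability by local events, so the probability that $I_U(\omega^i)\ne I_U(\omega^{i,R})$ tends to $0$ as $R\to\infty$. Apply this to the finitely many events $\{x\in S(\omega)\}$, $x\in B_r$. We can then fix $R$ so that
\begin{equation}\label{eq:small}
\bigcap_{i\le N}S(\omega^{i,R})\ \text{ meets $B_r$ with probability less than }1/2 .
\end{equation}

Now use Lemma \ref{lem:pattern} with $B=B_R$. For each fixed pattern $a$, the environment $\omega^a$ has law $\bP$. So, almost surely, all the finitely many sets $S(\omega^a)$ are nonempty. One of them is safe for $\omega^1$ and is contained in all the others, in particular in $\bigcap_iS(\omega^{i,R})$. With probability greater than $3/4$ it meets $B_r$. This contradicts (\ref{eq:small}).
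\end{pf}

\section{Proofs of the limit theorems.}

\subsection{Proof of the existence of the limit value}

Write $u_n=T^n0$, so $|u_n|\le Mn$. By (\ref{eq:super}) and induction,
\begin{equation}\label{eq:upper}
u_n\le w^c+cn\quad\text{for all }n.
\end{equation}
The next lemma gives a bound in the other direction. It does not use (\ref{eq:GD}).

\begin{lemma}\label{lem:lower}
If $\bP(w^c(0)=0)=0$, then $\liminf_n\min_{|x|\le n}u_n(x)/n\ge c$ almost surely.
\end{lemma}
\begin{pf}
The sets $\Gamma_\beta=\{\omega:w_\beta(0;\omega)=0\}$ are closed, and decrease to the $\bP$-null set $\Gamma=\{w^c(0)=0\}$. For $n\ge2$, let $\beta_n=1-n^{-1/2}$ and $v=w_{\beta_n}$, so $0\le v\le M'\sqrt n$. Where $v>0$ we have $Tv-c=v/\beta_n\ge v$. Where $v=0$ we have $Tv\ge T0\ge-M$. Hence
$$v-Tv\le-c+M'I\{v=0\}.$$
By (\ref{eq:dom}), there are $p_{k,x}\in\cP$ with
$$(v-u_{k+1})(x)\le-c+M'I\{v(x)=0\}+p_{k,x}\big((v-u_k)(x+Z)\big).$$
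Iterate this along the walk from $x$ whose step law at time $i<n$ is $p_{n-1-i,X_i}$. We obtain
\begin{equation}\label{eq:lower}
u_n(x)/n\ge c-M'O_n(\Gamma_{\beta_n})-M'n^{-1/2}.
\end{equation}

Fix $\omega$ for which Theorem \ref{th:ac} holds with $\Sigma=\mathfrak F_M$. Take $n_j\to\infty$ and $|x_j|\le n_j$ realizing the lower limit, and such that the occupation measures of these walks converge. For each fixed $\beta$, the portmanteau theorem gives $\limsup_jO_{n_j}(\Gamma_{\beta_{n_j}})\le Q(\Gamma_\beta)$. As $\beta\uparrow1$, the right side tends to $Q(\Gamma)=0$. The claim follows from (\ref{eq:lower}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:value}]
Conjugation replaces $u_n$ by $-u_n$, so we may assume (\ref{eq:GD}) for $\omega$ itself. Let
$$\bar c=\inf\{c:\bP(w^c(0)<\infty)>0\}.$$
This is finite: $w^c=0$ for $c\ge M$, and $w^c=\infty$ for $c<-M$ by (\ref{eq:upper}). Lemma \ref{lem:lower} applies to every $c<\bar c$, so
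$$\liminf_{n\to\infty}\min_{|x|\le n}u_n(x)/n\ge\bar c\quad\text{a.s.}$$

For $c>\bar c$, Theorem \ref{th:01} gives $w^c(0)<\infty$ almost surely. By (\ref{eq:upper}),
\begin{equation}\label{eq:origin}
\limsup_{n\to\infty}u_n(0)/n\le\bar c\quad\text{a.s.}
\end{equation}
To make this uniform, fix $c>\bar c$ and let $w^\dagger$ be the obstacle function of $\omega^\dagger$ at level $-c$. If $w^\dagger(0)=0$, then (\ref{eq:upper}) for $\omega^\dagger$ gives $u_n(0)\ge cn$ for all $n$. By (\ref{eq:origin}) this has probability zero. So Lemma \ref{lem:lower} applies to $\omega^\dagger$ at level $-c$, and gives $\limsup_n\max_{|x|\le n}u_n(x)/n\le c$ almost surely. Let $c\downarrow\bar c$.
\end{pf}

\subsection{Proof of the homogenization theorem}

We prove Theorem \ref{th:hom}. The rules $\omega_x^A[\varphi]=\omega_x[\varphi+q_A]$ differ from $\omega_x$ by at most $\sigma^2\|A\|/2$. So they form a genuinely $d$-dimensional i.i.d.\ environment. Let $T_A$ be its operator, and let $G(A)$ be its constant from Theorem \ref{th:value}. By Lemma \ref{lem:rule}(1) and (\ref{eq:dom}),
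$$T^kq_A=q_A+T_A^k0,\qquad T_A^k0-T_{A'}^k0\le k\,\Sbep[q_{A-A'}].$$
The inequality gives (\ref{eq:G}). It also shows that, if the conclusion of Theorem \ref{th:value} holds at $\omega$ for a countable dense set of matrices $A$, then it holds for all $A$. Fix such an $\omega$. Then (\ref{eq:defG}) holds, and whenever $x_n\to x$ and $m_n/n\to h>0$,
\begin{equation}\label{eq:quad}
\cT_n^{m_n}q_A(x_n)-q_A(x_n)=n^{-1}T_A^{m_n}0(\sqrt nx_n)\to hG(A).
\end{equation}

The rest is the method of Barles and Souganidis (1991), applied to blocks of steps. By Lemma \ref{lem:rule}(3),
\begin{equation}\label{eq:stab}
\cT_n^mf(x)-\cT_n^mf'(x)\le\sup\ep\big[(f-f')(x+X_m/\sqrt n)\big],
\end{equation}
where the supremum is over admissible walks from $0$.

Let $\psi$ be bounded with bounded derivatives up to order three, and let $A=D^2\psi(x)$. Up to an affine function of $y$, $\psi(x_n+y)$ differs from $q_A(x_n+y)$ by at most $o(1)|y|^2+C_\psi(|y|^2\wedge|y|^3)$. Since $\cT_n$ commutes with the addition of affine functions, (\ref{eq:quad}) and (\ref{eq:stab}) give
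\begin{equation}\label{eq:cons}
\limsup_{n\to\infty}\big|\cT_n^{m_n}\psi(x_n)-\psi(x)-hG(D^2\psi(x))\big|\le C_\psi h\,\epsilon(h).
\end{equation}
Here $\epsilon(h)=\sup\ep[\xi_m^2(1\wedge\sqrt{2h}\,\xi_m)]$, over all $m$ and all admissible walks. By Lemma \ref{lem:tight}, $\epsilon(h)\to0$ as $h\to0$.

Let $\overline u(t,x)$ and $\underline u(t,x)$ be the upper and lower limits of $\cT_n^k\varphi(y)$ as $n\to\infty$, $k/n\to t$ and $y\to x$. They are upper and lower semicontinuous respectively, and bounded by $\|\varphi\|_\infty+Mt$. Comparing $\varphi$ with a constant in (\ref{eq:stab}) shows that both equal $\varphi$ at $t=0$.

We show that $\overline u$ is a viscosity subsolution of (\ref{eq:PDE}) at each $(t,x)$ with $t>0$. As $\overline u$ is bounded on $[0,t+1]\times\R^d$, it suffices to consider bounded smooth test functions $\psi$, with bounded derivatives, such that $\psi\ge\overline u$ on this strip and $\psi(t,x)=\overline u(t,x)$. Along a subsequence, choose $k_n/n\to t$ and $x_n\to x$ with $\cT_n^{k_n}\varphi(x_n)\to\overline u(t,x)$. For $0<h<t$, let $m_n=\lfloor nh\rfloor$ and $f_n=\cT_n^{k_n-m_n}\varphi$. By the definition of $\overline u$, the functions $(f_n-\psi(t-h,\cdot))^+$ tend to $0$ locally uniformly, and they are uniformly bounded. By (\ref{eq:stab}), Chebyshev's inequality and (\ref{eq:cons}),
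$$\psi(t,x)=\lim_n\cT_n^{m_n}f_n(x_n)\le\psi(t-h,x)+hG(D^2\psi(t-h,x))+C_\psi h\,\epsilon(h).$$
Dividing by $h$ and letting $h\to0$ gives $\partial_t\psi\le G(D^2\psi)$ at $(t,x)$. In the same way, $\underline u$ is a supersolution.

We now use the comparison principle for a continuous monotone $G$: on a bounded cylinder, an upper semicontinuous subsolution lies below a lower semicontinuous supersolution if it does so on the parabolic boundary (Section 8 of Crandall, Ishii and Lions (1992)). By (\ref{eq:G}), $\underline u+\delta(|x|^2+\sigma^2t)$ is a supersolution for $\delta>0$. It dominates $\overline u$ on the parabolic boundary of every sufficiently wide cylinder of a given height. Letting $\delta\to0$ gives $\overline u\le\underline u$. So $\overline u=\underline u$ is a continuous solution of (\ref{eq:PDE}), unique by the same comparison, and the convergence is locally uniform. \hfill$\Box$

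\subsection{Proof of the functional central limit theorem}

We prove Theorem \ref{th:clt}. Take $G$ and $\omega$ from Theorem \ref{th:hom}. Since $T0=0$, we have $G(0)=0$.

First consider a cylinder function as in (\ref{eq:fdd}). Let $k_l=\lfloor nt_l\rfloor$, and define $\varphi_l^n$ by the recursion (\ref{eq:fdd}) with $\cT_n^{k_l-k_{l-1}}$ in place of $\mathcal S_{t_l-t_{l-1}}$. Then $|\varphi_l^n|\le\|\varphi_m\|_\infty$ and
$$\varphi_0^n=n^{-1}\mathbb E_0^\omega\big[n\varphi_m(X_{k_1}/\sqrt n,\ldots,X_{k_m}/\sqrt n)\big].$$
Suppose that $\varphi_l$ is continuous and $\varphi_l^n\to\varphi_l$ locally uniformly. By (\ref{eq:stab}) and Theorem \ref{th:hom}, $\varphi_{l-1}^n(\mathbf x_n)\to\varphi_{l-1}(\mathbf x)$ for all grid points $\mathbf x_n\to\mathbf x$. This implies that $\varphi_{l-1}$ is continuous and that the convergence is locally uniform. By backward induction, $\varphi_0^n\to\varphi_0$. By Lemmas \ref{lem:rule}(3) and \ref{lem:tight}, the limit is unchanged when $X_{k_l}/\sqrt n$ is replaced by $W_n(t_l)$.

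Now let $\Phi\in C_b(C_{[0,1]})$. As $m\to\infty$, $\Phi\circ\Pi_m\to\Phi$ uniformly on compact sets. By tightness,
$$\epsilon_m:=\sup\ep|\Phi(W_n)-\Phi(\Pi_mW_n)|\to0,$$
where the supremum is over all $n$ and all admissible walks from $0$. Lemma \ref{lem:rule}(3) and the cylinder case give
$$\limsup_{n\to\infty}\Big|n^{-1}\mathbb E_0^\omega[n\Phi(W_n)]-\widetilde{\mathbb E}[\Phi(\Pi_mW)]\Big|\le\epsilon_m .$$
So both sequences converge to the same limit, which proves (\ref{eq:clt}).

For the last assertion, let $A=\theta\otimes\theta$. Choose $\delta>0$ such that $\zeta_x=I\{\omega_x[q_A]\ge\delta\}$ equals $1$ with positive probability. Note that $\omega_x[q_A]\ge0$ everywhere. By (\ref{eq:dom}),
$$T_Av(x)\ge\delta\zeta_x+\min_{p\in\cP}p\big(v(x+Z)\big)$$
for bounded $v$. Hence $T_A^n0(0)\ge\delta\sum_{i<n}\pr(\zeta_{X_i}=1)$ for some admissible walk from $0$. Passing to a limit occupation measure at $\zeta$ gives $G(A)\ge\delta Q(\zeta_0=1)$. This is positive by Theorem \ref{th:ac} and Corollary \ref{cor:visit}. \hfill$\Box$

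\appendix
\section*{Appendix}

\section{The properties of the rules.}

\begin{pf}[Proof of Lemma \ref{lem:rule}]
By (\ref{eq:dom}), $-\Sbep[\psi-\varphi]\le F[\varphi]-F[\psi]\le\Sbep[\varphi-\psi]$. This gives monotonicity, the formula for affine functions, and $|F[\varphi]-F[\psi]|\le\Sbep|\varphi-\psi|$. By (\ref{eq:P}),
\begin{equation}\label{eq:tail}
\Sbep\big[(1+|Z|^2)I\{|Z|>a\}\big]\to0\quad\text{as }a\to\infty,
\end{equation}
and (1) follows.

The set $\mathfrak F_M$ is closed in a product of compact intervals, so it is compact. By (\ref{eq:tail}), a rule is determined by its values on the countably many finitely supported functions with rational values. So $\mathfrak F_M$ is metrizable. If $\omega^j\to\omega$, then $f(\tau_Z\omega^j)\to f(\tau_Z\omega)$ pointwise and boundedly, and the continuity in (2) follows from (1).

For (3), after the history $x_0,\ldots,x_k$ let the walk use a law $p\in\cP$ which maximizes $p((f_{k+1}-f'_{k+1})(x_0,\ldots,x_k,x_k+Z))$. By (\ref{eq:dom}), $(f_k-f'_k)(X_0,\ldots,X_k)$ is then a submartingale.
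\end{pf}

\section{Uniform integrability and tightness.}

\begin{pf}[Proof of Lemma \ref{lem:tight}]
The bound $\ep\xi_n^2\le4\sigma^2$ is Doob's inequality. Split each increment according to whether its length is at most $a$, and centre both parts conditionally. This writes $X_i-X_0$ as a sum of two martingales, and $\xi_n\le\xi_n'+\xi_n''$ accordingly. By the inequalities of Burkholder and Doob,
$$\ep(\xi_n')^4\le Ca^4,\qquad\ep(\xi_n'')^2\le4\,\Sbep\big[|Z|^2I\{|Z|>a\}\big].$$
Together with (\ref{eq:tail}), this proves the uniform integrability.

Let $0<\delta<1$, $n\ge1/\delta$ and $m=\lceil\delta n\rceil\le2\delta n$. Cover $[0,n]$ by at most $2/\delta$ blocks of length $m$. Then
$$\pr\Big(\sup_{|t-s|\le\delta}|W_n(t)-W_n(s)|>3\epsilon\Big)
\le\frac4{\epsilon^2}\sup\ep\big[\xi_m^2I\{\xi_m>\epsilon/\sqrt{2\delta}\}\big],$$
with the supremum over all $m$ and all admissible walks. The right side tends to $0$ with $\delta$. For each fixed $n$, the modulus on the left has second moment at most $\delta^2n^2\sigma^2$, which takes care of the finitely many remaining $n$. Tightness follows from the Arzel\`a--Ascoli theorem.
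\end{pf}

\end{document}
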